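\documentclass[reqno,11pt]{amsart}
\usepackage[text={500pt,660pt},centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Photonic Doping in Three Dimensions]{Photonic Doping in Three Dimensions:
Analytic Dependence and the Role of Topology}
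\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In two dimensions, a dielectric rod placed inside an epsilon-near-zero (ENZ) body
changes its scattering through a single number, wherever the rod is put. We ask whether
this effect, known as photonic doping, exists for the full Maxwell system in three
dimensions, and we show that the answer is decided by topology. If the ENZ body has $n$
handles, then thin coils of nonmagnetic dielectric change its scattering, up to an
arbitrarily small error, through a symmetric $n\times n$ matrix. This matrix depends on
the placement of the coils only through their homology classes, and every passive
symmetric matrix can be approached. Conversely, dopants of bounded polarizability have no
other position-independent effect, and so none at all when $n=0$. If the permeability of
the body also vanishes, position independence is exact for every dopant: only linking
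numbers matter. In both regimes the fields depend analytically on the small material
parameters, so these effects persist in the presence of small losses.
\end{abstract}
\maketitle

\section{Introduction}

Materials whose permittivity is close to zero produce effects that are remarkably
insensitive to geometry. A leading example is \emph{photonic doping} \cite{SE,LMLEE}.
It is explained in the transverse magnetic setting, where $H=(0,0,u(x_1,x_2))$ and
Maxwell's equations become
\[
 -\nabla\cdot(\e^{-1}\nabla u)-\omega^2\mu u=0 .
\]
Where $\e\approx0$, the function $u$ is nearly constant. A dielectric rod (a ``dopant'')
inside an ENZ region therefore meets the same field wherever it is placed, and the
exterior feels it only through one number, the effective permeability. Kohn and
Venkatraman \cite{KV} made this rigorous. They showed that $u$ is analytic in the ENZ
permittivity $\delta$ near $\delta=0$, which explains why the effect tolerates loss.

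This explanation is tied to two dimensions. In three dimensions, Amp\`ere's law
$\curl H=-i\omega\e E$ only makes $H$ curl-free in the ENZ region. Such a field varies
from point to point, so the effect of a dopant depends on where it sits. Is there
nevertheless such a thing as three-dimensional photonic doping?

One feature of a curl-free field does not depend on where it is measured: its circulation
around a handle of the body. A dopant that sensed only this circulation, and produced no
stray magnetic field in return, could be moved about freely. We show that such dopants can
be made of ordinary dielectric, and that this is essentially the only mechanism. Let
$\Omega\subset\RR^3$ be the ENZ body and let $n$ be its number of handles (its first Betti
number). Our results are these.
\begin{enumerate}
\item \emph{Photonic doping exists when $n\ge1$} (Theorem \ref{t.main}). We construct
nonmagnetic dielectric coils, without reference to $\Omega$. Placed in any ENZ body, they
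change its scattering by an explicit formula involving a symmetric $n\times n$ matrix $p$,
up to an error that is as small as we like, uniformly in the placement. This matrix takes
the place of the effective permeability, and it can be prescribed.
\item \emph{There is nothing else} (Theorem \ref{t.rigid}). Every position-independent
limit of dopants with bounded polarizability has this form. In particular, a body without
handles cannot be doped in this sense.
\item \emph{In a zero-index body the effect is exact} (Theorem \ref{t.zero}). If the
permeability of the body vanishes as well, the position of any dopant matters only through
linking numbers.
\item \emph{These effects are robust} (Theorem \ref{t.analytic}). The fields are analytic
in the small material parameters, for Lipschitz geometries of any topology.
\end{enumerate}
We work at one frequency. The coils in (1) have large and finely tuned permittivities, and
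the permissible size of $\delta$ shrinks with the error that is tolerated. We do not
estimate this trade-off.

\subsection*{Some related literature}
\begin{enumerate}
\item The two-dimensional theory is in \cite{SE,LMLEE,KV}; see \cite{Xiong} for recent
physical work. The related subject of ENZ resonators is treated in \cite{LME,KV2}. Our
proof of analyticity rests on an extension inequality, as does Bruno's for conductivity
\cite{Bruno}. We combine it with the volume integral equation for Maxwell's equations
\cite{Kirsch,CDS}.

\item Luo, Hang, Chan and Lai \cite{LHCL} and Xu et al.\ \cite{Xu} found that isolated
inclusions in a three-dimensional zero-index medium do not affect transmission, in contrast
with two dimensions; in \cite{LHCL} this changes when the inclusions percolate. Theorem
\ref{t.zero} proves such an immunity for scattering, and identifies linking as the reason
it can fail. The role of boundary homology for the operator $\curl$ is studied in
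\cite{HKT}.

\item Our coil is a dielectric version of the Rogowski coil \cite{Rog}, the classical
instrument for measuring the circulation of $H$. The idea that a dielectric channel in an
ENZ host acts as a wire for displacement current is due to Engheta and his collaborators;
see \cite{AE}. Magnetostatic resonances of dielectric inclusions, like those of our
operator $K$ below, appear in \cite{BBF}.

\item Milton and Seppecher \cite{MS1} gave a formal theory of circuits built from materials
with extreme moduli, and they have recently introduced ``electromagnetic loop circuits''
\cite{MS2}. We know the latter preprint only by its title. Its subject appears close to
that of Theorem \ref{t.zero}, and any overlap should be credited to them.
\end{enumerate}
To our knowledge, neither the existence nor the classification of position-independent
doping for three-dimensional nonmagnetic ENZ bodies has appeared before.

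\subsection*{Organization of the paper}
Section \ref{s.form} formulates the problem and states the results. Section \ref{s.op}
introduces the operators we need, and Section \ref{s.proofs} contains the main proofs.
Section \ref{s.res} treats resonant dopants.

\section{Formulation of the Problem and Main Results}\label{s.form}

\subsection{Setting up the problem}
Fix $\omega>0$. Let $\Omega\subset\RR^3$ be a bounded Lipschitz domain whose exterior
$\Omega^e=\RR^3\setminus\overline\Omega$ is connected. A \emph{dopant} $D$ is a finite union
of Lipschitz domains $D_j\Subset\Omega$ with disjoint closures, together with constants
$\e_j$ satisfying $\Re\e_j>0$ and $\Im\e_j\ge0$. We call $\Omega\setminus\overline D$ the
\emph{host}. We study fields $F=(E,H)\in H_{loc}(\curl;\RR^3)^2$ such that
\begin{equation}\label{e.max}
 \curl E=i\omega\mu H,\qquad \curl H=-i\omega\e E,\qquad
 (\e,\mu)=\begin{cases}(1,1)&\text{in }\Omega^e,\\
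 (\delta,\eta)&\text{in }\Omega\setminus\overline D,\\
 (\e_j,1)&\text{in }D_j,\end{cases}
\end{equation}
and such that $F-F^i_g$ satisfies the Silver--M\"uller radiation condition. The incident
field is
\[
 E_g^i(x)=\int_{S^2}g(\theta)e^{i\omega\theta\cdot x}\,d\theta,\qquad
 H_g^i=(i\omega)^{-1}\curl E^i_g,
\]
where $g$ belongs to the space $L^2_t$ of square integrable tangential fields on $S^2$.
The scattered electric field behaves like $|x|^{-1}e^{i\omega|x|}E^\infty_g(x/|x|)$ at
infinity. We record it in the \emph{scattering form}
\begin{equation}\label{e.S}
 S(g,g')=-\frac{4\pi}{\omega^2}\int_{S^2}g'(\theta)\cdot E_g^\infty(-\theta)\,d\theta ,
\end{equation}
which determines the fields in $\Omega^e$. We write $\|S\|$ for its norm as a bilinear form
on $L^2_t$.

We are interested in $(\delta,\eta)$ near $(0,\eta_0)$. Here $\eta_0=1$ is the
\emph{ENZ case} and $\eta_0=0$ is the \emph{zero-index case}. The \emph{limit problem} is
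\eqref{e.max} with $(\delta,\eta)=(0,\eta_0)$. Whenever $\Im\delta,\Im\eta\ge0$, solutions
obey the optical theorem
\begin{equation}\label{e.opt}
 \|E_g^\infty\|^2_{L^2}+\omega\int_\Omega\big(\Im\e\,|E|^2+\Im\mu\,|H|^2\big)\,dx
 =\frac{4\pi}{\omega}\Im\int_{S^2}\overline g\cdot E^\infty_g\,d\theta .
\end{equation}
By Rellich's lemma, a solution with $g=0$ vanishes in $\Omega^e$ (see \cite{CK} for these
standard facts). Thus \emph{any two solutions of the limit problem agree in $\Omega^e$}.
We call $D$ \emph{nonresonant} if every solution of the limit problem with $g=0$ also
vanishes in $D$.

\subsection{Notation and conventions}
Dot products, and pairings $\langle\cdot,\cdot\rangle$ of distributions with fields, are
bilinear. Let $G_\omega(x)=e^{i\omega|x|}/(4\pi|x|)$, and put $A_J=G_0*J$. A \emph{current}
is a divergence-free vector distribution with compact support in $\Omega$. We write $\cH$
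for the space of harmonic, divergence-free vector fields in $\Omega$. For $V\in\cH$ the
field $\curl V$ is curl-free.

For a closed curve $\gamma$, let $\delta_\gamma$ be the distribution
$V\mapsto\oint_\gamma V\cdot dl$, and let $\ell_\gamma=\curl\delta_\gamma$, so that
\[
 \ell_\gamma(V)=\oint_\gamma\curl V\cdot dl .
\]
Fix smooth closed curves $\gamma_1,\dots,\gamma_n$ forming a basis of
$H_1(\Omega;\mathbb Z)$, and write $\ell=(\ell_{\gamma_1},\dots,\ell_{\gamma_n})$. By
Alexander duality \cite[Theorem 3.44]{Hat} there are closed curves
$\sigma_\beta\subset\Omega^e$ whose linking numbers $\Lk(\gamma_\alpha,\sigma_\beta)$ form
the identity matrix. The fields $V_\beta=A_{\delta_{\sigma_\beta}}$ are real, lie in $\cH$,
and are smooth near $\overline\Omega$. By Gauss's formula, $\ell(V_\beta)$ is the $\beta$th
unit vector. The class $[\gamma]\in\mathbb Z^n$ of a closed curve in $\Omega$ has entries
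$\ell_\gamma(V_\beta)$, and $\ell_\gamma=[\gamma]\cdot\ell$ on $\cH$.

On Lipschitz domains we use the Sobolev extension theorem, and the fact that a curl-free
$L^2$ field whose circulations vanish is the gradient of an $H^1$ function. (Circulations of
such fields are defined by mollification.) For a bounded open set $U$, let $\cB(U)$ be the
completion of $C^\infty(\RR^3;\CC^3)$ in the norm
$\|V\|_U=\sup_U(|V|+|\nabla V|+|\nabla^2V|)$. This is a separable Banach space.

\subsection{Two auxiliary problems}\label{ss.aux}
Both problems concern the ENZ case.
\medskip

\noindent\emph{Problem 1: the body without a dopant.} Let $(E_g,H_g)$ solve the limit
problem with $D=\emptyset$, and let $S_\emptyset$ be its scattering form. Let $(E_J,H_J)$ be
the outgoing solution of the same equations with a current $J$ added to the right side of
Amp\`ere's law. In both cases we require $\dv E=0$ in $\Omega$. Section \ref{s.op} shows
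that these fields are well defined, and that
\[
 A_g:=\frac{E_g}{i\omega}\qquad\text{and}\qquad RJ:=\frac{E_J}{i\omega}-A_J
\]
belong to $\cH$. Thus $RJ$ is the part of the vector potential of $J$ that comes back from
$\partial\Omega$. Define
\[
 c(g)=\ell(A_g)=\Big(\oint_{\gamma_\alpha}H_g\cdot dl\Big)_{\alpha=1}^n,\qquad
 Q_{\alpha\beta}=\ell_{\gamma_\alpha}(R\ell_{\gamma_\beta}).
\]
Call a complex symmetric $n\times n$ matrix $p$ \emph{passive} if $\Im p\ge0$. For such $p$
we set
\begin{equation}\label{e.Sp}
 S^p(g,g')=S_\emptyset(g,g')+c(g')\cdot p\,(I-Qp)^{-1}c(g).
\end{equation}
The following lemma, proved in Section \ref{ss.cur}, shows that this makes sense and that
$p$ has a real effect.

\begin{lemma}\label{l.Q}
The matrix $Q$ is symmetric, $\Im Q$ is positive definite, and $c:L^2_t\to\CC^n$ is onto.
For passive $p$ the matrix $I-Qp$ is invertible, and the map $p\mapsto S^p$ is injective.
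\end{lemma}

\noindent\emph{Problem 2: the dopant without a body.} Let $Z(D)$ be the space of fields in
$L^2(D)^3$ whose extension by zero is divergence-free. It is the orthogonal complement of
$\nabla H^1(D)$. Let $\mathsf P$ be the orthogonal projection onto $Z(D)$. On $Z(D)$ define
the compact, nonnegative operator $KJ=\mathsf PA_J$, and let $z$ denote multiplication by
$1/(\omega^2\e)$. We call $D$ \emph{detuned} if $z-K$ is invertible. By Fredholm theory this
holds whenever all $\Im\e_j>0$, and in any case for all $\omega$ outside a discrete set.
The \emph{polarizability} of a detuned dopant is the form
\begin{equation}\label{e.T}
 T_D(V,V')=\int_D\big((z-K)^{-1}\mathsf PV\big)\cdot V'\,dx .
\end{equation}
It gives the current that an applied vector potential $V$ induces in $D$, in an infinite ENZ
medium. It does not involve $\Omega$.

\subsection{A summary of the main results}
We begin with the dependence on the material parameters.

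\begin{theorem}\label{t.analytic}
Let $\eta_0\in\{0,1\}$.
\begin{enumerate}
\item[(a)] Suppose $D$ is nonresonant. For $(\delta,\eta)$ near $(0,\eta_0)$ with
$\delta\eta\ne0$, problem \eqref{e.max} has a unique solution. For every ball $B$, the
solution operator $L^2_t\to H(\curl;B)^2$ extends holomorphically to a neighborhood of
$(0,\eta_0)$ in $\CC^2$. Its value at $(0,\eta_0)$ solves the limit problem.
\item[(b)] For every $D$, the same conclusions hold in the single variable $t$ near $0$,
along the line $(\delta,\eta)=(t,1)$ and along each line $(\delta,\eta)=(t,bt)$ with $b>0$.
\end{enumerate}
\end{theorem}

So each limit problem has a well-defined scattering form. We denote it by $S_D$ in the ENZ
case and by $\widetilde S_D$ in the zero-index case. We write $S_{D,\delta}$ for the
scattering form when $\eta=1$, so that $S_{D,0}=S_D$. Here is our main theorem.

\begin{theorem}\label{t.main}
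Let $\Gamma_1,\dots,\Gamma_m$ be smooth simple closed curves in $\RR^3$, and let
$p_1,\dots,p_m$ be nonzero complex numbers with $\Im p_i\ge0$. For each small $r>0$ there
are solid tori $D_i^r$ within distance $2r$ of $\Gamma_i$, and permittivities $\e_i^r$
(real and positive if $p_i$ is real), depending only on $\Gamma_i$, $p_i$, $\omega$ and $r$,
with the following property.

For every body $\Omega$ and every $d>0$ there are constants $C,r_0>0$, and for each $r<r_0$
a number $\delta_0>0$, such that whenever proper rigid motions $\rho_i$ place the curves
$\rho_i\Gamma_i$ in $\Omega$, at distance at least $d$ from each other and from
$\partial\Omega$, the dopant $D=\bigcup_i\rho_iD^r_i$ satisfies
\begin{equation}\label{e.main}
 \|S_{D,\delta}-S^p\|\le Cr\quad\text{for all }|\delta|<\delta_0,\qquad
 p=\sum_{i=1}^m p_i\,[\rho_i\Gamma_i]\otimes[\rho_i\Gamma_i].
\end{equation}
The numbers $C$, $r_0$ and $\delta_0$ do not depend on the placement.
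\end{theorem}

\begin{corollary}\label{c.all}
For every passive $p$, the form $S^p$ is a norm limit of forms $S_D$. If $p$ is real, the
dopants can be taken lossless.
\end{corollary}

\begin{remark}
When $n=1$, formula \eqref{e.Sp} reads $S^p=S_\emptyset+p\,c(g)c(g')/(1-pQ)$. This has the
structure of the two-dimensional result in \cite{KV}. The circulation of $H$ replaces the
constant value of $u$, and $1-pQ$ replaces the number called $\beta$ there. A coil that goes
$k$ times around the handle contributes $k^2p_i$, wherever it lies.
\end{remark}

The next theorem is the converse. The dopants of Theorem \ref{t.main} satisfy its
boundedness hypothesis; see \eqref{e.union}.

\begin{theorem}\label{t.rigid}
Let $U_0\Subset\Omega$ be open, and let $D^k\subset U_0$ be detuned dopants whose
polarizabilities are uniformly bounded as bilinear forms on $\cB(U_0)$. Suppose there is a
form $S$ such that, for every sufficiently small $h\in\RR^3$,
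\[
 S_{D^k+h}(g,g')\to S(g,g')\qquad\text{for all }g,g'\in L^2_t .
\]
Then $S=S^p$ for some passive $p$. In particular $S=S_\emptyset$ if $n=0$.

Moreover, no single nonempty detuned dopant satisfies $S_{D+h}=S_D$ for all small $h$.
\end{theorem}

The last assertion shows that some error in \eqref{e.main} is unavoidable. In the zero-index
case there is no error, and no special design is needed.

\begin{theorem}\label{t.zero}
Let $D=\bigcup_jD_j$ be any dopant.
\begin{enumerate}
\item[(a)] Let $D'=\bigcup_j\rho_jD_j$ be a dopant obtained by moving each $D_j$, with its
permittivity, by a proper rigid motion $\rho_j$. Suppose that
\[
 [\rho_j\gamma]=[\gamma]\qquad\text{and}\qquad
 \Lk(\rho_j\gamma,\rho_k\gamma')=\Lk(\gamma,\gamma')\quad(j\ne k)
\]
for all closed curves $\gamma\subset D_j$ and $\gamma'\subset D_k$. Then
$\widetilde S_{D'}=\widetilde S_D$.
\item[(b)] The form $\widetilde S_D-\widetilde S_\emptyset$ has rank at most $2n$. It
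vanishes if $[\gamma]=0$ for every closed curve $\gamma\subset D$. If all $\Im\e_j>0$, it
vanishes only in that case.
\end{enumerate}
\end{theorem}

\subsection{Main ingredients of the proofs}
The degeneracy at $\delta=0$ is carried by gradient fields supported in the host. These split
off exactly, and what remains is a Fredholm problem. In the ENZ limit, the dopant and the
body then interact only through the two objects $T_D$ and $R$.

A thin closed dielectric wire has one dominant mode, a uniform current along the wire. If
the wire is wound helically around a curve $\Gamma$, this mode is close to a multiple of
$\ell_\Gamma$, which measures the circulation of $H$ and has no magnetic field away from
$\Gamma$. Tuning the wire near resonance makes the strength of the mode whatever we wish.

For the converse, we show that position independence makes the polarizability invariant
under translations. Testing with harmonic exponentials then shows that the induced currents
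have compactly supported magnetic fields. Such currents can detect only circulations.

\section{The Operators}\label{s.op}

\subsection{The volume integral operator}
For $P,M\in L^2(\Omega)^3$, the outgoing solution of $\curl E=i\omega(H+M)$,
$\curl H=-i\omega(E+P)$ is
\[
 \cG(P,M)=\big((\nabla\dv+\omega^2)G_\omega*P+i\omega\curl G_\omega*M,\;
 (\nabla\dv+\omega^2)G_\omega*M-i\omega\curl G_\omega*P\big).
\]
Put $\chi F=((\e-1)E,(\mu-1)H)$. For all values of $(\delta,\eta)$, problem \eqref{e.max} is
equivalent to
\begin{equation}\label{e.LS}
 L(\delta,\eta)F:=F-\cG\chi F=F^i_g\quad\text{in }L^2(\Omega)^6,
\end{equation}
the field being extended to $\RR^3$ by $F=F^i_g+\cG\chi F$. Define
\[
 W=\{\nabla\varphi:\ \varphi\in H^1(\RR^3),\ \varphi=0\text{ in }\Omega^e,\
 \varphi\text{ constant in each }D_j\},\qquad X=W^\perp\times W^\perp ,
\]
where the complement is taken in $L^2(\Omega)^3$.

\begin{lemma}\label{l.fred}
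The operator $L(\delta,\eta)$ maps $X$ into $X$, and $F_g^i\in X$. If $\delta\eta\neq0$,
every solution of \eqref{e.LS} lies in $X$. For $\eta_0\in\{0,1\}$, the restriction of
$L(0,\eta_0)$ to $X$ is the sum of an invertible operator and a compact one. It is invertible
if $D$ is nonresonant.
\end{lemma}

\begin{proof}
Each $w\in W$ is a compactly supported gradient that vanishes outside the host. So it is
orthogonal to fields that are divergence-free in $\RR^3$. This applies to $E^i_g$ and
$H^i_g$, and to $E+P$ and $H+M$ when $(E,H)=\cG(P,M)$. Hence the two components of $LF$
satisfy
\begin{equation}\label{e.split}
 \int w\cdot(LF)_E=\delta\int w\cdot E,\qquad \int w\cdot(LF)_H=\eta\int w\cdot H .
\end{equation}
This proves the first two assertions.

Let $\Pi=-\nabla\dv G_0*$ be the orthogonal projection of $L^2(\RR^3)^3$ onto gradients,
acting on each component of $F$. The operator $\cG+\Pi$ has a weakly singular kernel, so it
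is compact on $L^2(\Omega)^6$. The operator $I+\Pi\chi$ also satisfies \eqref{e.split}. We
claim that it is invertible on $X$ at $(0,\eta_0)$. It suffices to treat the electric
component; the magnetic one is the same if $\eta_0=0$, and is trivial if $\eta_0=1$.

Let $f\in W^\perp$. A solution $E\in W^\perp$ of $E+\Pi(\e-1)E=f$ is the same thing as a
field $E=f-\nabla\varphi$, with $\varphi\in\dot H^1(\RR^3)$ and $\nabla\varphi\perp W$, such
that
\begin{equation}\label{e.static}
 \int_{\RR^3}\e\,\nabla\varphi\cdot\nabla\psi=\int_\Omega(\e-1)f\cdot\nabla\psi
 \qquad\text{for all }\psi\in\dot H^1(\RR^3).
\end{equation}
Both sides vanish if $\nabla\psi\in W$, so we may assume $\nabla\psi\perp W$. By the
extension theorem, Poincar\'e's inequality and a cutoff, there is $\tilde\varphi$ with
$\nabla(\tilde\varphi-\varphi)\in W$ and
$\|\nabla\tilde\varphi\|_{L^2}\le C\|\nabla\varphi\|_{L^2(\Omega^e\cup D)}$. As
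$\nabla\varphi\perp W$, we get
\begin{equation}\label{e.ext}
 \|\nabla\varphi\|_{L^2(\RR^3)}\le\|\nabla\tilde\varphi\|_{L^2(\RR^3)}
 \le C\|\nabla\varphi\|_{L^2(\Omega^e\cup D)} .
\end{equation}
Since $\Re\e_j>0$, the Lax--Milgram lemma gives a unique solution of \eqref{e.static}. This
proves the claim.

Finally, let $D$ be nonresonant, and let $F\in X$ satisfy $L(0,\eta_0)F=0$. Then $F$ vanishes
in $\Omega^e\cup D$, so $\curl H=0$ in $\RR^3$. Hence $H\in W\cap W^\perp=\{0\}$. It follows
that $\curl E=0$ in $\RR^3$, and $E=0$ for the same reason. The Fredholm alternative
completes the proof.
\end{proof}

\subsection{Currents in the undoped body}\label{ss.cur}
Take $D=\emptyset$, which is nonresonant, and $(\delta,\eta)=(0,\eta_0)$. Now
$W=\nabla H^1_0(\Omega)$, so $X$ consists of the fields that are divergence-free in $\Omega$.
Let $F_g\in X$ solve \eqref{e.LS}. If $P$ and $M$ are square integrable currents, then
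$\cG(P,M)\in X$. So there is a unique $F\in X$ with $F=\cG(\chi F+(P,M))$.

The operators $\cG$ and $\chi$ are symmetric for the pairing
$\{(P,M),(E,H)\}=\int(P\cdot E-M\cdot H)$. The far field of $\cG(P,M)$ satisfies
$4\pi\int g(\theta)\cdot E^\infty(-\theta)\,d\theta=\omega^2\{(P,M),F^i_g\}$. Substituting
$F^i_g=F_g-\cG\chi F_g$ and using the symmetry, we find that the far field of $F$ satisfies
\begin{equation}\label{e.recip}
 4\pi\int_{S^2}g(\theta)\cdot E^\infty(-\theta)\,d\theta
 =\omega^2\{\chi F+(P,M),F_g^i\}=\omega^2\{(P,M),F_g\}.
\end{equation}

In the rest of this section $\eta_0=1$. For a current $J\in L^2$, the choice
$(P,M)=(iJ/\omega,0)$ gives the field $(E_J,H_J)$ of Problem 1. The fields $A_g$ and $RJ$ are
divergence-free in $\Omega$ and are annihilated there by $\curl\curl$. So they belong to
$\cH$, and their $L^2(\Omega)$ norms are bounded by $C\|g\|_{L^2}$ and $C\|J\|_{L^2}$. The
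symmetry of $\cG$, formula \eqref{e.recip} and Poynting's theorem give, in turn,
\begin{gather}
 \langle J',RJ\rangle=\langle J,RJ'\rangle,\label{e.sym}\\
 -\frac{4\pi}{\omega^2}\int_{S^2}g(\theta)\cdot E_J^\infty(-\theta)\,d\theta
 =\langle J,A_g\rangle,\label{e.far}\\
 \|E^\infty_J\|_{L^2}^2=-\Re\int\overline J\cdot E_J
 =\omega\Im\langle\overline J,RJ\rangle.\label{e.power}
\end{gather}

Let $\phi$ be a radial mollifier of small support, and put $J_1=J-\phi*J$. By the mean value
property, $A_{J_1}$ has compact support in $\Omega$. Hence $E_{J_1}=i\omega A_{J_1}$ and
$RJ_1=0$. We may therefore define $RJ=R(\phi*J)$ for every current $J$, independently of
$\phi$. Since $\langle\phi*J,V\rangle=\langle J,V\rangle$ for $V\in\cH$, the identities
\eqref{e.sym}--\eqref{e.power} between the outer terms persist. Interior estimates for
harmonic functions show that for $U\Subset\Omega$,
\begin{equation}\label{e.compact}
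 \text{if currents $J_k$ converge weak-$*$ to $J$ in $\cB(U)^*$, then }
 \|RJ_k-RJ\|_U\to0 .
\end{equation}

\begin{lemma}\label{l.silent}
For a current $J$, the following are equivalent:
{\rm(i)} $\langle J,A_g\rangle=0$ for all $g$;
{\rm(ii)} $\Im\langle\overline J,RJ\rangle=0$;
{\rm(iii)} $\langle J,V\rangle=0$ for all $V\in\cH$.
\end{lemma}

\begin{proof}
We may assume that $J$ is smooth. By \eqref{e.far} and \eqref{e.power}, each of (i) and (ii)
says that $E_J^\infty=0$. Clearly (iii) implies (i).

Suppose $E_J^\infty=0$. Then $E_J$ and $H_J$ vanish in $\Omega^e$, so $\curl H_J=J$ and
$\dv H_J=0$ in $\RR^3$. Thus $H_J$ is harmonic off $\supp J$, and it vanishes on the unbounded
component of $\RR^3\setminus\supp J$. That component contains the connected set
$\RR^3\setminus\Omega$, so $H_J$ has compact support in $\Omega$.

Given $V\in\cH$, put $u=\sum_\beta\ell_{\gamma_\beta}(V)\curl V_\beta$. This field is smooth
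and curl-free near $\overline\Omega$, and $\curl V-u$ is a gradient in $\Omega$. Since $E_J$
is supported in $\overline\Omega$,
\[
 \langle J,V\rangle=\int H_J\cdot\curl V=\int H_J\cdot u
 =\frac1{i\omega}\int E_J\cdot\curl u=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.Q}]
The matrix $Q$ is symmetric by \eqref{e.sym}. For $0\ne j\in\CC^n$, the current
$J=j\cdot\ell$ does not annihilate every $V_\beta$. By Lemma \ref{l.silent} and
\eqref{e.power}, $\Im(\overline j\cdot Qj)>0$ and $j\cdot c(g)\ne0$ for some $g$. Thus
$\Im Q>0$ and $c$ is onto.

Suppose $y=Qpy$, and put $j=py$. Then
$0\le\Im(\overline y\cdot py)=-\Im(\overline j\cdot Qj)$, so $j=0$ and $y=0$. Finally, since
$c$ is onto, $S^p$ determines $q=p(I-Qp)^{-1}$, and $p=q(I+Qq)^{-1}$.
\end{proof}

\subsection{From polarizability to scattering}
Let $U\Subset\Omega$ be open. A \emph{response} on $U$ is a bounded symmetric bilinear form
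$T$ on $\cB(U)$ that vanishes on gradients of smooth functions and satisfies
$\Im T(V,\overline V)\ge0$. Then $TV:=T(V,\cdot)$ is a current. The polarizability of a
detuned dopant $D\subset U$ is a response, because $\Im z\le0$. By \eqref{e.sym},
\begin{equation}\label{e.kill}
 \text{if a current $J$ annihilates $\cH$, then }
 T(RJ,V')=\langle J,RTV'\rangle=0\text{ for all }V'.
\end{equation}

\begin{lemma}\label{l.resp}
For every response $T$, the operator $I-RT$ is invertible on $\cB(U)$. Define
\[
 S[T](g,g')=S_\emptyset(g,g')+T\big((I-RT)^{-1}A_g,A_{g'}\big).
\]
\begin{enumerate}
\item[(a)] If $D\subset U$ is detuned, then it is nonresonant in the ENZ case, and
$S_D=S[T_D]$.
\item[(b)] If $p$ is passive and $T(V,V')=\ell(V')\cdot p\,\ell(V)$ for all $V,V'\in\cH$,
then $S[T]=S^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $RT$ is compact by \eqref{e.compact}. Suppose $V=RTV$, and put $J=TV$. Then
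\[
 0\le\Im T(V,\overline V)=-\Im\langle\overline J,RJ\rangle\le0 .
\]
By Lemma \ref{l.silent}, $J$ annihilates $\cH$. By \eqref{e.kill}, $J=TRJ=0$, and so $V=0$.
Hence $I-RT$ is invertible.

(a) Let $V=(I-RT_D)^{-1}A_g$ and $J=T_DV\in Z(D)$. Then $(z-K)J=\mathsf P(A_g+RJ)$. This
means that $zJ=A_g+RJ+A_J+\nabla\varphi$ in $D$, for some $\varphi\in H^1(D)$, which we
extend to $H^1_0(\Omega)$. The fields
\[
 E=E_g+E_J+i\omega\nabla\varphi,\qquad H=H_g+H_J
\]
satisfy $-i\omega\e E=J$ in $D$. So they solve the limit problem for $D$, and \eqref{e.far}
gives $S_D=S[T_D]$.

Now let $(E,H)$ solve the limit problem with $g=0$. It vanishes in $\Omega^e$, so
$J=\curl H$ lies in $Z(D)$ and $H=\curl A_J$. Then $E-i\omega A_J$ is a gradient in $\RR^3$,
and $E=i\omega zJ$ in $D$. Hence $(z-K)J=0$. So $J=0$, and both fields vanish in $D$.

(b) The field $V=(I-RT)^{-1}A_g=A_g+RTV$ lies in $\cH$. By \eqref{e.sym},
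$\ell_{\gamma_\alpha}(RTV)=T(V,R\ell_{\gamma_\alpha})$, so $\ell(V)=c(g)+Qp\,\ell(V)$. Now
substitute this into $T(V,A_{g'})=c(g')\cdot p\,\ell(V)$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s.proofs}

\begin{proof}[Proof of Theorem \ref{t.analytic}(a)]
The operator $L(\delta,\eta)$ is affine in $(\delta,\eta)$. By Lemma \ref{l.fred} it is
invertible on $X$ at $(0,\eta_0)$, so its inverse on $X$ is given by a Neumann series nearby.
The same lemma shows that when $\delta\eta\ne0$ this yields the only solution of
\eqref{e.LS}. The formula $F=F^i_g+\cG\chi F$ and the equations \eqref{e.max} then give
holomorphy in $H(\curl;B)^2$.
\end{proof}

The heart of Theorem \ref{t.main} is the construction of a single coil.

\begin{lemma}\label{l.coil}
Let $\Gamma$ be a smooth simple closed curve, and let $p_*\neq0$ satisfy $\Im p_*\ge0$. For
each small $r$ there is a detuned solid torus $D^r$ within distance $2r$ of $\Gamma$, with a
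constant permittivity that is real if $p_*$ is real, such that
\[
 |T_{D^r}(V,V')-p_*\ell_\Gamma(V)\ell_\Gamma(V')|\le Cr\|V\|_{N}\|V'\|_{N}.
\]
Here $N$ is the $3r$-neighborhood of $\Gamma$, and $C$ depends only on $\Gamma$ and $p_*$.
\end{lemma}

\begin{proof}
\textbf{1.} \emph{The winding.} Parametrize $\Gamma$ by arc length as $x(s)$, with unit
tangent $\tau$. Choose a smooth periodic frame $(n_1,n_2,\tau)$, orthonormal and positively
oriented, and put $e(s,t)=n_1(s)\cos t+n_2(s)\sin t$. Let $\nu$ be the multiple of
$2\pi/|\Gamma|$ nearest to $r^{-3}$. For small $r$, the curve
\[
 \Lambda:\ s\mapsto x(s)+r\,e(s,\nu s)
\]
is smooth, simple and closed. Put $f(s,t)=V(x(s)+re(s,t))\cdot\partial_te(s,t)$. Then
\[
 \oint_\Lambda V\cdot dl=r\nu\int_0^{|\Gamma|}f(s,\nu s)\,ds+O(\|V\|_N).
\]
An integration by parts replaces $f(s,\nu s)$ by the mean of $f(s,\cdot)$, changing the
integral by $O(\|V\|_N/\nu)$. By Stokes' theorem,
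$r\int_0^{2\pi}f(s,t)\,dt=\pi r^2\curl V(x(s))\cdot\tau(s)+O(r^3\|V\|_N)$. With
$\kappa=2/(\nu r^2)$, we conclude that
\begin{equation}\label{e.wind}
 \kappa\oint_\Lambda V\cdot dl=\ell_\Gamma(V)+O(r\|V\|_N).
\end{equation}

\textbf{2.} \emph{The wire.} Now fix $r$, and let $D$ be the tube of radius $a\ll r$ about
$\Lambda$. In Steps 2--4, constants may depend on $\Lambda$ and $p_*$ but not on $a$. Use
tubular coordinates $x=\Xi(s,y)$, $|y|<a$, where $s$ is now arc length on $\Lambda$, and $y$
refers to a smooth periodic orthonormal normal frame.

For $V\in H^1(D)^3$, let $V_s,V_1,V_2$ be the components of the one-form $V\cdot dx$ in these
coordinates. Let a tilde denote the mean over a cross-section. With
$\varphi=y_1\widetilde V_1(s)+y_2\widetilde V_2(s)$, Poincar\'e's inequality on the
cross-sections gives
\[
 \|V-\widetilde V_s\nabla s-\nabla\varphi\|_{L^2(D)}\le Ca\|V\|_{H^1(D)} .
\]
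For $J\in Z(D)$ define the net current $\iota(J)=|\Lambda|^{-1}\int J\cdot\nabla s$, so that
$|\iota(J)|\le Ca\|J\|_{L^2}$. The field $\widetilde V_s\nabla s$ differs by a gradient from
the mean of $\widetilde V_s$ times $\nabla s$. Since $J$ is orthogonal to gradients,
\begin{equation}\label{e.wire}
 \Big|\int J\cdot V-\iota(J)\int_0^{|\Lambda|}\widetilde V_s\,ds\Big|
 \le Ca\|J\|_{L^2}\|V\|_{H^1(D)} .
\end{equation}

\textbf{3.} \emph{One mode dominates.} Let $\lambda_1\ge\lambda_2\ge\cdots$ be the
eigenvalues of $K$, and let $J_1$ be a real normalized eigenfield for $\lambda_1$. For real
$J\in Z(D)$,
\[
 \int J\cdot KJ=\sup_{V\in\dot H^1(\RR^3)^3}\frac{(\int J\cdot V)^2}{\|\nabla V\|_{L^2}^2},
\]
and Sobolev's inequality gives $\|V\|_{H^1(D)}\le C\|\nabla V\|_{L^2(\RR^3)}$. By
\eqref{e.wire}, $K\le Ca^2$ on the hyperplane $\iota(J)=0$. Hence $\lambda_2\le Ca^2$.

Next take $J=\partial_s\Xi/|\det D\Xi|$. This field lies in $Z(D)$, it has
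$\|J\|_{L^2}\le Ca$, and $\int J\cdot V=\pi a^2\int\widetilde V_s\,ds$. So for every real
$V\in C_c^\infty(\RR^3)^3$,
\[
 \liminf_{a\to0}\frac{\lambda_1}{a^2}
 \ge c_0\frac{(\oint_\Lambda V\cdot dl)^2}{\|\nabla V\|_{L^2}^2},
\]
with $c_0>0$ independent of $V$. A curve in $\RR^3$ has zero capacity, so the right side is
unbounded in $V$. Thus $\lambda_1/a^2\to\infty$.

Now apply \eqref{e.wire} to $J_1$ and $V=A_{J_1}$. Here
$\int J_1\cdot V=\|\nabla V\|^2_{L^2}=\lambda_1$, and
$|\int\widetilde V_s\,ds|\le Ca^{-1/3}\|V\|_{L^6}$ by H\"older's inequality. We obtain
$\lambda_1^{1/2}\le Ca^{-1/3}|\iota(J_1)|+Ca$. Therefore $|\iota(J_1)|\ge a^{4/3}$ for small
$a$. For $V\in\cB(N)$ we have $\|V\|_{H^1(D)}\le Ca\|V\|_N$ and
$\int\widetilde V_s\,ds=\oint_\Lambda V\cdot dl+O(a\|V\|_N)$. So \eqref{e.wire} yields
\begin{equation}\label{e.mode}
 \frac1{\iota(J_1)}\int J_1\cdot V=\oint_\Lambda V\cdot dl+O(a^{2/3}\|V\|_N).
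\end{equation}

\textbf{4.} \emph{Tuning.} Choose the permittivity $\e$ so that
\[
 z=\frac1{\omega^2\e}=\lambda_1+\frac{\iota(J_1)^2}{\kappa^2p_*}.
\]
The last term is $O(a^2)=o(\lambda_1)$. So for small $a$ we have $\Re\e>0$ and $\Im\e\ge0$,
and $\e$ is real if $p_*$ is real. Also $z\ne\lambda_1$, and
$|z-\lambda_k|\ge\lambda_1/2$ for $k\ge2$. Thus $D$ is detuned. Expanding \eqref{e.T} in
eigenfields of $K$, and using $\|V\|_{L^2(D)}\le Ca\|V\|_N$, we find
\[
 T_D(V,V')=\frac{p_*\kappa^2}{\iota(J_1)^2}\int J_1\cdot V\int J_1\cdot V'
 +O\Big(\frac{a^2}{\lambda_1}\|V\|_N\|V'\|_N\Big).
\]
By \eqref{e.mode}, we can choose $a=a(r)$ so small that $T_D$ differs from
$p_*\kappa^2\oint_\Lambda V\cdot dl\oint_\Lambda V'\cdot dl$ by at most
$r\|V\|_N\|V'\|_N$. The lemma now follows from \eqref{e.wind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Take the coils $D_i^r$ from Lemma \ref{l.coil}, with $r<d/10$. The estimate in that lemma is
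invariant under proper rigid motions. We write $\ell_i=\ell_{\rho_i\Gamma_i}$ and
$T^0=\sum_ip_i\,\ell_i\otimes\ell_i$. Let $U_i$ be the $d/3$-neighborhood of
$\rho_i\Gamma_i$, and let $U$ be the set of points of $\Omega$ at distance more than $d/2$
from $\partial\Omega$. All constants below are independent of the placement.

\textbf{1.} \emph{The coils do not interact to leading order.} Let $T_i$ be the
polarizability of the $i$th coil, and let $J_i$ be the restriction of $J\in Z(D)$ to that
coil. The equation $(z-K)J=\mathsf PV$ is equivalent to
\[
 J_i=T_i\Big(V+\sum_{k\ne i}A_{J_k}\Big),\qquad i=1,\dots,m .
\]
Write this as $J=\mathbf T(V+\mathbf AJ)$, with $\mathbf T$ acting on
$\bigoplus_i\cB(U_i)$. The operator $\mathbf A$ is bounded from $\bigoplus_i\cB(U_i)^*$ to
$\bigoplus_i\cB(U_i)$, because the sets $U_i$ are separated. By Lemma \ref{l.coil},
$\mathbf T=\mathbf T^0+O(r)$, where $\mathbf T^0=\bigoplus_ip_i\,\ell_i\otimes\ell_i$.

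Since $\curl A_{\ell_k}=\delta_{\rho_k\Gamma_k}$, we have $\ell_i(A_{\ell_k})=0$ for
$i\ne k$. Thus $\mathbf T^0\mathbf A\mathbf T^0=0$, and $I-\mathbf A\mathbf T^0$ has the
bounded inverse $I+\mathbf A\mathbf T^0$. So $I-\mathbf A\mathbf T$ is invertible for small
$r$, and $\mathbf T(I-\mathbf A\mathbf T)^{-1}=\mathbf T^0+O(r)$. It follows that $z-K$ is
injective, so $D$ is detuned, and that
\begin{equation}\label{e.union}
 T_D=T^0+O(r)\quad\text{as bilinear forms on }\cB(U).
\end{equation}

\textbf{2.} \emph{The limit $\delta=0$.} On $\cH$ we have $T^0(V,V')=\ell(V')\cdot p\,\ell(V)$,
with $p$ as in \eqref{e.main}. So $S[T^0]=S^p$ by Lemma \ref{l.resp}(b). The integer vectors
$[\rho_i\Gamma_i]$ are bounded, so only finitely many matrices $p$ occur.

If $V-RT^0V=V^0$, then $V^1=RT^0V$ lies in $\cH$ and satisfies
\[
 V^1=RT^0V^0+RT^0V^1,\qquad (I-Qp)\,\ell(V^1)=\ell(RT^0V^0).
\]
The second equation bounds $\ell(V^1)$, hence $T^0V^1$, and the first then bounds $V^1$.
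Thus $\|(I-RT^0)^{-1}\|\le C$. Together with \eqref{e.union} and Lemma \ref{l.resp}(a), this
gives $\|S_D-S^p\|\le Cr$ for small $r$.

\textbf{3.} \emph{Nonzero $\delta$.} Fix such an $r$. By the Neumann series, it suffices to
bound the inverse of $L(0,1)$ on $X$ uniformly over the compact set of admissible
placements. Suppose this fails. Then there are placements $\rho^k\to\rho$ and fields
$F_k\in X_k$ with $\|F_k\|_{L^2}=1$ and $F_k-\cG\chi_kF_k\to0$. We may assume
$F_k\rightharpoonup F$.

Since $\chi_k\to\chi$ boundedly and almost everywhere, $\chi_kF_k\rightharpoonup\chi F$ and
$F=\cG\chi F$. The gradients of potentials that are constant in a neighborhood of each closed
coil are dense in $W$, and each of them belongs to $W_k$ for large $k$. Hence $F\in X$. The
limiting dopant is nonresonant by Lemma \ref{l.resp}(a), so $F=0$.

Because $\cG+\Pi$ is compact, $(I+\Pi\chi_k)F_k\to0$ strongly. The constant in \eqref{e.ext}
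is the same for all placements, since the extension operators move rigidly with the coils.
So the inverses of $I+\Pi\chi_k$ on $X_k$ are uniformly bounded, and $F_k\to0$. This
contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.all}]
Any finite list of vectors in $\mathbb Z^n$ is represented by disjoint smooth simple closed
curves in $\Omega$, by general position. A real symmetric matrix is a real linear combination
of matrices $v\otimes v$ with $v\in\mathbb Z^n$. A positive semidefinite matrix is a limit of
such combinations with positive coefficients. Now apply Theorem \ref{t.main} and the
continuity of $p\mapsto S^p$.
\end{proof}

For the converse we use the family of harmonic exponentials
\[
 \cE=\{q\,e^{k\cdot x}:\ k,q\in\CC^3,\ k\ne0,\ k\cdot k=k\cdot q=0\}\subset\cH .
\]

\begin{lemma}\label{l.exp}
Suppose a current $J$ annihilates $\cE$. Then for $V\in\cH$, the number $\langle J,V\rangle$
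depends only on $\ell(V)$, and $\langle J,V(\cdot+h)\rangle=\langle J,V\rangle$ for small
$h$.
\end{lemma}

\begin{proof}
If $k\ne0$, $k\cdot k=0$ and $v\in\CC^3$, then $\curl(ve^{k\cdot x})\in\cE$. So each
component of $\curl J$ annihilates $e^{k\cdot x}$, and therefore every power
$(k\cdot x)^j$. These powers span the harmonic polynomials. Hence $M=G_0*\curl J$ vanishes
for large $|x|$. Being harmonic off $\supp J$, it has compact support in $\Omega$, as in the
proof of Lemma \ref{l.silent}. Moreover $\curl M=J$ and $\dv M=0$, so
$\langle J,V\rangle=\langle M,\curl V\rangle$.

If $\ell(V)=0$, then $\curl V$ is a gradient, so this pairing vanishes. Since $\curl V$ is
curl-free, $\partial_j\curl V=\nabla(\curl V)_j$ is always a gradient. So the derivative of
$\langle M,\curl V(\cdot+h)\rangle$ with respect to $h$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rigid}]
Choose $U\Subset\Omega$ containing $U_0+h$ for all small $h$. For a response $T$ on $U_0$,
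let $T^h(V,V')=T(V(\cdot+h),V'(\cdot+h))$. This is a response on $U$, and
$T_{D+h}=T_D^h$.

\textbf{1.} \emph{Passing to the limit.} By separability, we may assume that $T_k:=T_{D^k}$
converges pointwise to a response $T$ on $U_0$. Fix $h$ and $g$, and let
$Y_k=(I-RT_k^h)^{-1}A_g$. If $\|Y_k\|_U\to\infty$ along a subsequence, then by
\eqref{e.compact} a further subsequence of $Y_k/\|Y_k\|_U$ converges strongly to a nonzero
solution of $Y=RT^hY$. This contradicts Lemma \ref{l.resp}. So $Y_k$ is bounded, and the same
argument shows that $Y_k\to(I-RT^h)^{-1}A_g$. Hence
\[
 S[T^h]=S\quad\text{for all small }h .
\]

\textbf{2.} \emph{The form $T$ is translation invariant on $\cH$.} Define
$\Sigma^h(V,V')=T^h((I-RT^h)^{-1}V,V')$. This form is symmetric by \eqref{e.sym}, and
$\Sigma^hV=\Sigma^h(V,\cdot)$ is a current. By Step 1, $\Sigma^h-\Sigma^0$ vanishes on all
pairs $(A_g,A_{g'})$. Applying Lemma \ref{l.silent} in each variable in turn, we see that it
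vanishes on $\cH\times\cH$.

Given $V\in\cH$, put $V^0=V-RTV\in\cH$, so that $\Sigma^0V^0=TV$. Let
$Y=(I-RT^h)^{-1}V^0$. Then $Y=V^0+R\Sigma^hV^0$, and so
\[
 Y-V=RJ,\qquad J=\Sigma^hV^0-\Sigma^0V^0 .
\]
The current $J$ annihilates $\cH$. By \eqref{e.kill}, $T^hV=T^hY=\Sigma^hV^0=TV+J$. Thus
\begin{equation}\label{e.inv}
 T^h=T\quad\text{on }\cH\times\cH .
\end{equation}

\textbf{3.} \emph{Invariant forms see only circulations.} Let $V=qe^{k\cdot x}$ and
$V'=q'e^{k'\cdot x}$ lie in $\cE$. By \eqref{e.inv}, $(e^{(k+k')\cdot h}-1)T(V,V')=0$ for all
small $h$. So $T(V,V')=0$ if $k+k'\ne0$. Replacing $k'$ by $tk'$ and letting $t\to1$ removes
this restriction. Thus
\begin{equation}\label{e.EE}
 T=0\quad\text{on }\cE\times\cE ,
\end{equation}
and Lemma \ref{l.exp} applies to the current $TV$. For any $V'\in\cH$, it gives
\[
 T(V,V')=T^h(V,V')=e^{k\cdot h}\langle TV,V'(\cdot+h)\rangle=e^{k\cdot h}\,T(V,V').
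\]
Hence $T(V,V')=0$. In other words, $TV'$ annihilates $\cE$ for every $V'\in\cH$. By Lemma
\ref{l.exp} and symmetry, the restriction of $T$ to $\cH\times\cH$ depends only on the values
of $\ell$. So it equals $\ell(V')\cdot p\,\ell(V)$, with
$p_{\alpha\beta}=T(V_\alpha,V_\beta)$. This matrix is passive because the $V_\beta$ are real.
Lemma \ref{l.resp}(b) now gives $S=S^p$.

\textbf{4.} \emph{A single dopant.} Suppose $D\neq\emptyset$ is detuned and $S_{D+h}=S_D$ for
small $h$. Applying the above to the constant sequence, we obtain \eqref{e.EE} for $T=T_D$.
Let $\mathcal Y\subset Z(D)$ be the span of $\mathsf P\cE$. It is closed under complex
conjugation. It is infinite dimensional, because $\mathsf PV=0$ forces $\curl V=0$ in $D$,
while the curls of elements of $\cE$ span an infinite dimensional space of entire fields.

By \eqref{e.EE}, $\int(z-K)^{-1}y\cdot\overline y=0$ for all $y\in\mathcal Y$. But
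$(z-K)^{-1}-\omega^2\e$ is compact. So along an orthonormal sequence in $\mathcal Y$, the
real part of this integral is at least $\omega^2\min_j\Re\e_j-o(1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.zero}]
In the zero-index limit problem, the equations in the host say only that $E$ and $H$ are
curl-free. Since solutions are unique in $\Omega^e$, it suffices in each case to exhibit one
solution with the desired exterior field.

\textbf{1.} \emph{Proof of (a).} Let $(E,H)$ solve the limit problem for $D$. We construct a
field $E'$ that equals $E$ in $\Omega^e$, equals the pushforward $\rho_{j*}E$ in $\rho_jD_j$,
and is curl-free in the new host. The same construction applies to $H$, and the pair
$(E',H')$ then solves the limit problem for $D'$.

Let $J_j$ be the restriction of $\curl E$ to $D_j$. It lies in $Z(D_j)$, since $\curl E=0$ in
the host. Put $B_j=\curl A_{J_j}$, so that $\curl B_j=J_j$. The field $E_0=E-\sum_jB_j$ is
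curl-free in $\Omega$. Define
\[
 \widehat E=E_0+\sum_j\rho_{j*}B_j ,
\]
which is curl-free in the new host. For a closed curve $\gamma$ disjoint from
$\overline{D_k}$,
\[
 \oint_\gamma B_k\cdot dl=\int_{D_k}J_k\cdot\curl A_{\delta_\gamma}.
\]
The field $\curl A_{\delta_\gamma}$ is curl-free in $D_k$, and $J_k$ is orthogonal to
gradients. So this number depends on $\gamma$ only through the linking numbers
$\Lk(\gamma,\gamma')$ with closed curves $\gamma'\subset D_k$.

In $\rho_jD_j$ we have
\[
 \widehat E-\rho_{j*}E=(E_0-\rho_{j*}E_0)+\sum_{k\ne j}(\rho_{k*}B_k-\rho_{j*}B_k).
\]
Every term is curl-free there. The first has no circulation because
$[\rho_j\gamma]=[\gamma]$, and the others have none because mutual linking numbers are
preserved. In $\Omega^e$ we have $\widehat E-E=\sum_k(\rho_{k*}B_k-B_k)$. This field is
curl-free, and it has no circulation because curves that are homologous in $\Omega$ have the
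same linking number with any closed curve in $\Omega^e$.

So on each of the separated Lipschitz sets $\Omega^e$ and $\rho_jD_j$, the field
$\widehat E$ differs from the desired one by a gradient. Extend the potentials to a single
$\varphi\in H^1_{loc}(\RR^3)$, and take $E'=\widehat E-\nabla\varphi$.

\textbf{2.} \emph{Invisibility and rank.} Let $F_g$ be the undoped solution. Suppose both of
its components have zero circulation along every closed curve in $D$. Then they are gradients
in $D$. Subtracting gradients of functions in $H^1_0(\Omega)$, we get a solution of the limit
problem for $D$ that vanishes in $D$ and equals $F_g$ in $\Omega^e$. Thus
$(\widetilde S_D-\widetilde S_\emptyset)(g,\cdot)=0$. The supposition holds for all $g$ if
every closed curve in $D$ has class zero. In general it holds whenever the $2n$ circulations
of $F_g$ along $\gamma_1,\dots,\gamma_n$ vanish. This proves the first two assertions of (b).

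\textbf{3.} \emph{Linked dopants are visible.} Suppose all $\Im\e_j>0$ and
$\widetilde S_D=\widetilde S_\emptyset$. Let $(E,H)$ be a doped solution, and let
$F_g=(E_g,H_g)$ be the undoped one. Comparing \eqref{e.opt} for the two problems shows that
$E=0$ in $D$, and hence $H=0$ in $D$. Then $H-H_g$ is curl-free in all of $\RR^3$. So
$\oint_\gamma H_g\cdot dl=0$ for every closed curve $\gamma\subset D$ and every $g$.

Let $M$ be a mollification of $\delta_\gamma$, and let $(E_M,H_M)$ be the field of the source
$(0,M)$ in the undoped zero-index body. By \eqref{e.recip}, its far field is zero. So $E_M$
is supported in $\overline\Omega$, and $\curl E_M=i\omega M$. Pairing this equation with
$\curl V_\beta$, which is curl-free near $\overline\Omega$, gives $\ell_\gamma(V_\beta)=0$
for every $\beta$. That is, $[\gamma]=0$.
\end{proof}

\section{What Happens at a Resonance?}\label{s.res}

If $D$ is resonant, then $L(0,\eta_0)$ has a kernel in $X$, and the Neumann series is not
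available. The inverse has a pole. However, incident waves do not excite it.

\begin{proof}[Proof of Theorem \ref{t.analytic}(b)]
Write $L(t)$ for the restriction of $L$ to $X$ along the given line. We first note that a
solution of \eqref{e.max} that vanishes outside $D$ is zero. Indeed, its restriction to
$D_j$, extended by zero, is a compactly supported solution of a Maxwell system with constant
nonzero coefficients. Its Fourier transform is entire and vanishes off a quadric.

Let $t=i\tau$ with $\tau>0$, and suppose $L(t)F=0$. By \eqref{e.opt}, $F=0$ in $\Omega^e$ and
$E=0$ in the host. Since $\eta\ne0$, also $H=0$ in the host. So $F=0$. By Lemma \ref{l.fred}
and the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $L(t)^{-1}$ is meromorphic near
$t=0$, and it exists for all small $t\ne0$.

Suppose $F(t)=L(t)^{-1}F^i_g$ has a pole of order $j\ge1$ at $0$, with leading coefficient
$F_*=(E_*,H_*)\neq0$. Then $L(0)F_*=0$. So $F_*$ solves the limit problem with zero incident
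field, and it vanishes in $\Omega^e$. The right side of \eqref{e.opt} is at most
$\|E_g^\infty\|_{L^2}^2+(2\pi/\omega)^2\|g\|_{L^2}^2$. Taking $t=i\tau$, we find
\[
 \int_{\Omega\setminus\overline D}\big(\tau|E(i\tau)|^2+\Im\eta\,|H(i\tau)|^2\big)\,dx
 \le C\|g\|^2_{L^2}.
\]
Since $\tau^{1-2j}\to\infty$, this forces $E_*=0$ in the host. On the line $(t,bt)$ it also
forces $H_*=0$ there. On the line $(t,1)$ the same follows from $\curl E_*=i\omega H_*$. Thus
$F_*$ vanishes outside $D$, so $F_*=0$, a contradiction.

Hence the singular part of $L(t)^{-1}$ annihilates every $F^i_g$, and the solution operator
is holomorphic at $t=0$. Letting $t\to0$ in \eqref{e.LS} shows that its value there solves
the limit problem. The remaining assertions follow as in part (a).
\end{proof}

Resonance also marks the limit of our classification. The coils of Theorem \ref{t.main} have
bounded polarizability, although each is tuned close to one of its resonances. Theorem
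\ref{t.rigid} says nothing about families whose polarizability is unbounded, such as dopants
tuned ever closer to the resonances of more and more multipoles. Whether such families can
have other position-independent effects is a question we leave open.

\begin{thebibliography}{99}

\bibitem{AE} A. Al\`u and N. Engheta. All optical metamaterial circuit board at the
nanoscale. \emph{Phys. Rev. Lett.}, 103:143902, 2009.

\bibitem{BBF} G. Bouchitt\'e, C. Bourel, and D. Felbacq. Homogenization near resonances and
artificial magnetism in three dimensional dielectric metamaterials. \emph{Arch. Ration.
Mech. Anal.}, 225:1233--1277, 2017.

\bibitem{Bruno} O. P. Bruno. The effective conductivity of strongly heterogeneous
composites. \emph{Proc. Roy. Soc. London Ser. A}, 433:353--381, 1991.

\bibitem{CK} D. Colton and R. Kress. \emph{Inverse Acoustic and Electromagnetic Scattering
Theory}. Springer, fourth edition, 2019.

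\bibitem{CDS} M. Costabel, E. Darrigrand, and H. Sakly. The essential spectrum of the volume
integral operator in electromagnetic scattering by a homogeneous body. \emph{C. R. Math.
Acad. Sci. Paris}, 350:193--197, 2012.

\bibitem{Hat} A. Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{HKT} R. Hiptmair, P. R. Kotiuga, and S. Tordeux. Self-adjoint curl operators.
\emph{Ann. Mat. Pura Appl.}, 191:431--457, 2012.

\bibitem{Kirsch} A. Kirsch. An integral equation approach and the interior transmission
problem for Maxwell's equations. \emph{Inverse Probl. Imaging}, 1:159--179, 2007.

\bibitem{KV} R. V. Kohn and R. Venkatraman. Complex analytic dependence on the dielectric
permittivity in ENZ materials: the photonic doping example. arXiv:2203.08911, 2022.

\bibitem{KV2} R. V. Kohn and R. Venkatraman. Transverse magnetic ENZ resonators: robustness
and optimal shape design. \emph{Arch. Ration. Mech. Anal.}, 248, 2024.

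\bibitem{LME} I. Liberal, A. M. Mahmoud, and N. Engheta. Geometry-invariant resonant
cavities. \emph{Nat. Commun.}, 7:10989, 2016.

\bibitem{LMLEE} I. Liberal, A. M. Mahmoud, Y. Li, B. Edwards, and N. Engheta. Photonic doping
of epsilon-near-zero media. \emph{Science}, 355:1058--1062, 2017.

\bibitem{LHCL} J. Luo, Z. H. Hang, C. T. Chan, and Y. Lai. Unusual percolation threshold of
electromagnetic waves in double-zero medium embedded with random inclusions. \emph{Laser
Photonics Rev.}, 9:523--529, 2015.

\bibitem{MS1} G. W. Milton and P. Seppecher. Electromagnetic circuits. \emph{Netw. Heterog.
Media}, 5:335--360, 2010.

\bibitem{MS2} G. W. Milton and P. Seppecher. When light travels with infinite speed: the
electromagnetic loop circuits. arXiv:2611.05606, 2026.

\bibitem{RS} M. Reed and B. Simon. \emph{Methods of Modern Mathematical Physics I: Functional
Analysis}. Academic Press, 1980.

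\bibitem{Rog} W. Rogowski and W. Steinhaus. Die Messung der magnetischen Spannung.
\emph{Arch. Elektrotech.}, 1:141--150, 1912.

\bibitem{SE} M. Silveirinha and N. Engheta. Design of matched zero-index metamaterials using
nonmagnetic inclusions in epsilon-near-zero media. \emph{Phys. Rev. B}, 75:075119, 2007.

\bibitem{Xiong} Z. Xiong, F. Sun, W. Yuan, Y. Liu, S. Zhang, Z. Chen, and M. Zhang.
Topological-charge-enabled photonic doping in ENZ media. arXiv:2607.16751, 2026.

\bibitem{Xu} C. Xu, H. Chu, J. Luo, Z. H. Hang, Y. Wu, and Y. Lai. Three-dimensional
electromagnetic void space. \emph{Phys. Rev. Lett.}, 127:123902, 2021.

\end{thebibliography}
\end{document}
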